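\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\za}{\alpha}
\newcommand{\zg}{\gamma}
\newcommand{\zD}{\Delta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\trop}{trop}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Cluster expansions for unpunctured surfaces]{A short proof of the
cluster expansion formula for unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Schiffler's formula, which expresses a
cluster variable of an unpunctured surface with principal coefficients as a sum
over complete $(T,\zg)$-paths. We attach a plane vector to each marked point of
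the universal cover and show that the cluster variables are the determinants of
pairs of these vectors, divided by their tropicalizations. The path formula and
the exchange relations then both come from the three-term Pl\"ucker relation.
The argument applies without change to coefficients in any semifield.
\end{abstract}

\maketitle

\section{Introduction}\label{sect intro}

A cluster algebra, as defined by Fomin and Zelevinsky \cite{FZ1}, is generated
by \emph{cluster variables}, which are produced from an initial seed by a
recursion called \emph{mutation}. Each of them is a Laurent polynomial in the
initial variables, and one would like to write this polynomial down without
running the recursion.

For the cluster algebras that Fomin, Shapiro and Thurston \cite{FST} attach to
marked surfaces, cluster variables are indexed by arcs and seeds by
triangulations. Suppose that the surface has no punctures and that the cluster
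algebra has principal coefficients at the triangulation $T$. The main theorem
of Schiffler's paper \cite{S2} says that the variable of an arc $\zg$ is
\[
x_\zg=\sum_\za x(\za)\,y(\za),
\]
where $\za$ runs over the \emph{complete $(T,\zg)$-paths} and $x(\za)$,
$y(\za)$ are monomials read off from $\za$. The purpose of this paper is to give
a short proof of this theorem.

The idea is to regard the universal cover of the surface as a convex polygon,
usually infinite, and to put a vector $v_p$ of a two-dimensional space at each
vertex $p$. The vectors are chosen so that the determinant along each lifted arc
of $T$ is the initial cluster variable times a weight, and so that the
cross-ratios of the weights are the initial coefficients. This is possible
because the dual graph of the lifted triangulation is a tree, and because we do
not ask the weights to be invariant under deck transformations. We then use the
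Pl\"ucker relation in two ways. Applied once at each crossing of $\zg$ with $T$,
it expands a determinant as a sum over complete paths. Divided by its own
tropicalization, it is the exchange relation.

The formula of \cite{S2} extends earlier ones for polygons \cite{S1} and for
boundary coefficients \cite{ST}. Its original proof treats polygons first, by
following a sequence of quiver mutations. It then passes to a general surface by
means of Galois coverings of quivers, a homomorphism from an auxiliary cluster
algebra, a lemma on quadrilaterals from \cite{ST}, and the separation formula of
\cite{FZ4}. The formula was recast in terms of perfect matchings in \cite{MS}
and extended to punctured surfaces in \cite{MSW}, again through an auxiliary
polygon and a quadrilateral lemma. There are also versions in terms of matrix
products \cite{MW,OY} and of modules \cite{BZ}, a quantum version \cite{H}, and
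a version for orbifolds \cite{BKKOY}.

The simplest earlier proof known to us, and the closest to ours, is the one that
Pilaud, Reading and Schroll \cite{PRS} give for an equivalent formula in terms
of order ideals. They verify certain exchange relations by decomposing sets of
order ideals and comparing $g$-vectors, and they reach the general case by
lifting a hyperbolic structure to a cover. To handle the coefficients they rely
on the theorem of Fomin and Thurston \cite{FT} that cluster variables are
laminated lambda lengths. Their result includes punctured surfaces, which we do
not consider. The proof below needs none of these tools, and not even the
Laurent phenomenon. Besides the definition of mutation and elementary surface
topology, it uses only that triangulations are connected by flips and that a
flip mutates the exchange matrix.

The ingredients have well-known sources. Lambda lengths and their Ptolemy
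relation are due to Penner \cite{P}. Their link with mutation, and the use of
configurations of vectors and cross-ratios on the universal cover, go back to
Fock and Goncharov \cite{FG} and to Gekhtman, Shapiro and Vainshtein \cite{GSV}.
Normalizing by a tropical counterpart is the idea behind
\cite[Theorem 3.7]{FZ4} and \cite[Chapter 15]{FT}. Our Lemma \ref{lem expand} is
a form of the polygon formula of \cite{S1}, see also \cite{BR}, and the
cross-ratio computation in Proposition \ref{prop seeds} is an instance of
\cite[Proposition 3.9]{FZ4}. What we add is the observation that Lemmas
\ref{lem vectors} and \ref{lem weights} join these ideas into a direct proof,
with the normalizing factors read off from the expansion itself.

Section \ref{sect cluster algebras} fixes the conventions, and section
\ref{sect expansion} states the formula as Theorem \ref{thm main}. The vectors
are constructed in section \ref{sect cover}, and the theorem is proved in
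section \ref{sect proof}. Section \ref{sect arbitrary} records what the proof
gives for arbitrary coefficients.

\section{Cluster algebras}\label{sect cluster algebras}

We follow the conventions of \cite{S2}.

\subsection{Definition}\label{sect definition}

Let $(\PP,\oplus,\cdot)$ be a semifield, that is, an abelian multiplicative
group with a commutative and associative addition $\oplus$ over which
multiplication distributes. Its group ring $\mathbb{Z}\PP$ is a domain
\cite{FZ1}. Let $\FF$ be the field of fractions of
$\mathbb{Z}\PP[x_1,\ldots,x_n]$. The initial \emph{seed}
$(\mathbf{x},\mathbf{y},B)$ consists of $\mathbf{x}=(x_1,\ldots,x_n)$, a tuple
$\mathbf{y}=(y_1,\ldots,y_n)$ in $\PP$, and a skew-symmetric integer matrix
$B=(b_{ij})$. Write $[b]_+=\max(b,0)$. The \emph{mutation} $\mu_k$ keeps $x_j$
for $j\ne k$ and sets
\begin{gather}
x_k'=\frac{y_k\prod_j x_j^{[b_{jk}]_+}+\prod_j x_j^{[-b_{jk}]_+}}
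{(1\oplus y_k)\,x_k},\label{eq x}\\
y_k'=y_k^{-1},\qquad
y_j'=y_j\,y_k^{[b_{kj}]_+}(1\oplus y_k)^{-b_{kj}}\quad (j\ne k).\label{eq y}
\end{gather}
The new matrix has $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and
$b'_{ij}=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+$ otherwise. The elements of
$\FF$ obtained from the $x_i$ by repeated mutation are the \emph{cluster
variables}. The coefficients are \emph{principal} if $\PP$ is the free abelian
group on $y_1,\ldots,y_n$, with
$\prod y_i^{a_i}\oplus\prod y_i^{a'_i}=\prod y_i^{\min(a_i,a'_i)}$.

Let $\FF_+\subset\FF\setminus\{0\}$ be the set of nonempty finite sums of
monomials $g\,x_1^{a_1}\cdots x_n^{a_n}$ with $g\in\PP$ and $a_i\in\mathbb{Z}$.
Distinct monomials are linearly independent over $\mathbb{Z}$, so such a sum
determines its terms up to order. Setting every $x_i$ to $1$ and replacing $+$
by $\oplus$ therefore defines a map
\[
\trop:\FF_+\to\PP,
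\]
which takes products to products and $+$ to $\oplus$.

\subsection{Cluster algebras arising from unpunctured surfaces}
\label{sect surfaces}

Let $S$ be a compact connected oriented surface with nonempty boundary, and let
$M\subset\partial S$ be a finite set of marked points meeting every boundary
component. The points of $M$ cut $\partial S$ into \emph{boundary arcs}. An
\emph{arc} is a curve with endpoints in $M$ whose interior is simple and avoids
$\partial S$, and which does not cut out a monogon or a digon. Arcs are taken up
to isotopy, and we assume that $(S,M)$ has at least one. A \emph{triangulation}
$T$ consists of a maximal set $\tau_1,\ldots,\tau_n$ of pairwise non-crossing
arcs and of all boundary arcs. It cuts $S$ into triangles, each with three
distinct sides.

The words \emph{follows} and \emph{precedes} will always refer to the clockwise
order of the sides of a triangle. Let $f_{jk}$ be the number of triangles in
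which $\tau_j$ follows $\tau_k$. The matrix $B_T$ has entries
$b_{jk}=f_{jk}-f_{kj}$.

The \emph{flip} of $\tau_k$ replaces it by the other diagonal of the
quadrilateral formed by its two triangles. We use two facts from
\cite[Propositions 3.8 and 4.8]{FST}: any two triangulations are related by a
sequence of flips, and if $T'$ is the flip of $T$ at $\tau_k$, then
$B_{T'}=\mu_k(B_T)$.

Fix $T$ and an initial seed $(\mathbf{x},\mathbf{y},B_T)$. We also write
$x_{\tau_i},y_{\tau_i}$ for $x_i,y_i$, and we put $x_\tau=1$ for a boundary arc
$\tau$. A sequence of flips from $T$ to a triangulation $U$ gives a sequence of
mutations, and hence a seed with matrix $B_U$ whose entries are labeled by the
arcs of $U$. If $\zg\in U$, the cluster variable labeled by $\zg$ is denoted by
$x_\zg$. It does not depend on the flips chosen \cite{FST}; this will also come
out of our proof.

The mutation rules can be read one triangle at a time.

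\begin{lem}\label{lem mutation}
Let $(\mathbf{x},\mathbf{y},B_T)$ be a seed attached to any triangulation $T$,
and mutate in direction $k$.
\begin{itemize}
\item[(a)] If $\rho_1,\rho_2$ are the sides that follow $\tau_k$ in its two
triangles, and $\sigma_1,\sigma_2$ are the sides that precede it, then
\[
x_kx_k'=(y_k\,x_{\rho_1}x_{\rho_2}+x_{\sigma_1}x_{\sigma_2})/(1\oplus y_k).
\]
\item[(b)] For $j\neq k$, the coefficient $y_j$ is multiplied by $1\oplus y_k$
for each triangle in which $\tau_j$ follows $\tau_k$, and by
$y_k/(1\oplus y_k)$ for each triangle in which $\tau_j$ precedes $\tau_k$.
\end{itemize}
\end{lem}

\begin{proof}
If $\tau_j$ followed $\tau_k$ in one triangle and preceded it in the other, the
two corners between $\tau_j$ and $\tau_k$ would close up around an interior
marked point. There is no such point, so $f_{jk}f_{kj}=0$. Hence
$[b_{jk}]_+=f_{jk}$ and $[b_{kj}]_+=f_{kj}$. Substitute this in (\ref{eq x}) and
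(\ref{eq y}).
\end{proof}

\section{Cluster expansions with principal coefficients}\label{sect expansion}

Let $\zg$ be an arc, given an orientation and drawn so as to cross $T$
minimally. Let $p_0$ and $p_{d+1}$ be its initial and final points, and let
$p_1,\ldots,p_d$ be its crossings with $T$ in order, with $p_k$ on
$\tau_{i_k}$. For $0\le k\le d$, let $\zD_k$ be the triangle that contains the
segment of $\zg$ from $p_k$ to $p_{k+1}$.

\subsection{Complete $(T,\zg)$-paths}

\begin{definition}[\cite{MS,S2}]
A \emph{complete $(T,\zg)$-path} is a path $\za=(\za_1,\ldots,\za_{2d+1})$ from
$p_0$ to $p_{d+1}$, each of whose steps runs along an arc or boundary arc of
$T$, such that
\begin{itemize}
\item[(T1)] $\za_{2k}$ runs along $\tau_{i_k}$, for $1\le k\le d$;
\item[(T2)] for $0\le k\le d$, the segment of $\zg$ from $p_k$ to $p_{k+1}$ is
homotopic to the part of $\za$ that leads from $p_k$ to $p_{k+1}$ through the
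step $\za_{2k+1}$. Here $p_k$ is regarded as a point of the step $\za_{2k}$ when
$1\le k\le d$.
\end{itemize}
\end{definition}

Backtracking is allowed. If $\zg\in T$, then $d=0$ and $(\zg)$ is the only
complete path.

\subsection{Orientation}

The step $\za_{2k}$ is called \emph{$\zg$-oriented} if it runs along
$\tau_{i_k}$ in the direction of the clockwise boundary of $\zD_k$. Since $\zg$
enters $\zD_k$ at $p_k$, this means that $\za_{2k}$ crosses $\zg$ at $p_k$ from
the right of $\zg$ to its left.

\subsection{Expansion formula}

For a complete $(T,\zg)$-path $\za$, put
\[
x(\za)=\frac{x_{\za_1}x_{\za_3}\cdots x_{\za_{2d+1}}}
{x_{i_1}x_{i_2}\cdots x_{i_d}},
\qquad
y(\za)=\prod_{k:\ \za_{2k}\text{ is $\zg$-oriented}}y_{i_k}.
\]

\begin{thm}[Schiffler \cite{S2}]\label{thm main}
Let $T$ be a triangulation of an unpunctured surface $(S,M)$, and let the seed
$(\mathbf{x},\mathbf{y},B_T)$ have principal coefficients. Then for every arc
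$\zg$,
\[
x_\zg=\sum_\za x(\za)\,y(\za),
\]
where $\za$ runs over the complete $(T,\zg)$-paths.
\end{thm}

\begin{example}
Take an annulus with two marked points, arcs $\tau_1,\tau_2$ and boundary arcs
$\tau_3,\tau_4$, labeled so that $\tau_2$ follows $\tau_1$ in both triangles.
Flipping $\tau_1$ and then $\tau_2$ produces an arc $\zg$ that crosses
$\tau_1,\tau_2,\tau_1$. Orient it from the boundary component $\tau_3$ to the
component $\tau_4$. There are five complete paths:
\[
\begin{array}{c|c}
\za & x_1^2x_2\cdot x(\za)\,y(\za)\\ \hline
(\tau_3,\tau_1,\tau_1,\tau_2,\tau_1,\tau_1,\tau_4)& x_1^2\\
(\tau_3,\tau_1,\tau_4,\tau_2,\tau_3,\tau_1,\tau_4)& y_2\\
(\tau_2,\tau_1,\tau_2,\tau_2,\tau_3,\tau_1,\tau_4)& x_2^2\,y_1y_2\\
(\tau_3,\tau_1,\tau_4,\tau_2,\tau_2,\tau_1,\tau_2)& x_2^2\,y_1y_2\\
(\tau_2,\tau_1,\tau_2,\tau_2,\tau_2,\tau_1,\tau_2)& x_2^4\,y_1^2y_2
\end{array}
\]
Their sum agrees with the result of the two mutations, which give
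$x_1'=(y_1x_2^2+1)/x_1$ and $x_\zg=(y_2(x_1')^2+1)/x_2$.
\end{example}

\section{Universal cover}\label{sect cover}

From now on $\PP$ is an arbitrary semifield and $y_1,\ldots,y_n$ are arbitrary
elements of $\PP$. We specialize to principal coefficients only in the last step
of the proof.

\subsection{The polygon}\label{sect polygon}

Let $\tilde S$ be the universal cover of $S$ and $\tilde M$ the preimage of $M$.
Any triangulation $U$ lifts to a triangulation $\tilde U$ of $\tilde S$. The
lifts of its arcs and boundary arcs will be called \emph{edges}, and the lifts
of its arcs \emph{interior edges}. All marked points lie on the boundary, so $S$
deformation retracts onto the dual graph of $U$. Hence the dual graph of
$\tilde U$ is a tree.

We can therefore list the triangles of $\tilde T$ as $D_1,D_2,\ldots$ in such a
way that each $D_N$ with $N\ge2$ is attached to the polygon
$D_1\cup\cdots\cup D_{N-1}$ along exactly one side, and brings one new vertex
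and two new edges. Inscribe $D_1$ in a circle, and place each new vertex on the
circular arc cut off by the attaching side. This identifies $\tilde S$, with its
orientation, with an increasing union of convex polygons whose vertices are the
points of $\tilde M$.

A lift of an arc lies in one of these polygons, so it is isotopic to the chord
$pq$ joining its endpoints. Likewise, for any $U$, a triangle of $\tilde U$ or a
union of two adjacent triangles is a disc with three or four distinct vertices,
and their clockwise order on the disc is their clockwise order on the circle.

\subsection{Determinants and cross-ratios}

Cut the circle at a point to obtain a linear order on $\tilde M$. Given vectors
$v_p\in\FF^2$ for $p\in\tilde M$, define
\[
\lambda_{pq}=\lambda_{qp}=\det(v_p,v_q)\qquad\text{for }p\le q.
\]
In particular $\lambda_{pp}=0$. Whenever $p,q,r,w$ are in clockwise order,
\begin{equation}\label{eq plucker}
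\lambda_{pr}\lambda_{qw}=\lambda_{pq}\lambda_{rw}+\lambda_{qr}\lambda_{wp}.
\end{equation}
Indeed, (\ref{eq plucker}) is unchanged by rotating the four points, and for
$p<q<r<w$ it is the Pl\"ucker relation. It holds trivially if two consecutive
points coincide.

Suppose that each edge $e$ of $\tilde U$ has a weight $m_e\in\PP$. An interior
edge $pr$ is the diagonal of a quadrilateral $p,q,r,w$, listed clockwise, and
its \emph{cross-ratio} is
\begin{equation}\label{eq cross}
Y_U(pr)=\frac{m_{pq}}{m_{qr}}\cdot\frac{m_{rw}}{m_{wp}}.
\end{equation}
Thus each of the two triangles at $pr$ contributes one factor, namely the weight
of the side that follows $pr$ divided by the weight of the side that precedes
it.

For an edge $e$ of $\tilde T$ lying over $\tau$, write $x_e=x_\tau$ and, if $e$
is interior, $y_e=y_\tau$.

\begin{lem}\label{lem vectors}
There are weights $m_e\in\PP$ on the edges of $\tilde T$ and vectors
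$v_p\in\FF^2$ such that $Y_T(e)=y_e$ for every interior edge and
$\lambda_e=m_ex_e$ for every edge.
\end{lem}

\begin{proof}
Give the sides of $D_1$ weight $1$. When $D_N$ is attached along $e$, give one
of its two new edges weight $1$, and solve $Y_T(e)=y_e$ for the weight of the
other. Each interior edge occurs exactly once as an attaching side, so the first
condition holds.

Next choose vectors at the ends of one side $e$ of $D_1$ with
$\lambda_e=m_ex_e$. Each further vertex is joined by two new edges to the ends
of an edge already treated. The vectors at these two ends have nonzero
determinant, so they form a basis of $\FF^2$. Hence the new vector can be given
any prescribed determinants with them.
\end{proof}

We fix such weights and vectors for the rest of the paper.

\subsection{Lifting complete paths}\label{sect lift}

Let $\zg\notin T$ be an oriented arc, and choose a lift of $\zg$, running from
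$s$ to $t$. Since $\zg$ crosses $T$ minimally, we may take this lift to be the
chord $st$. It passes through triangles $\tilde\zD_0,\ldots,\tilde\zD_d$ and
crosses edges $e_1,\ldots,e_d$, which lie over $\zD_0,\ldots,\zD_d$ and
$\tau_{i_1},\ldots,\tau_{i_d}$. Let $L_k$ and $R_k$ be the ends of $e_k$ to the
left and to the right of $st$.

\begin{lem}\label{lem lift}
Lifting from $s$ is a bijection between complete $(T,\zg)$-paths and vertex
sequences
\[
s=z_0,\ a_1,z_1,\ a_2,z_2,\ \ldots,\ a_d,z_d,\ a_{d+1}=t
\]
with $\{a_k,z_k\}=\{L_k,R_k\}$ for $1\le k\le d$ and $z_k\ne a_{k+1}$ for
$0\le k\le d$. The step $\za_{2k}$ is $\zg$-oriented if and only if
$(a_k,z_k)=(R_k,L_k)$. There is exactly one complete path $\za^0$ with no
$\zg$-oriented step.
\end{lem}

\begin{proof}
Applied for $k=0,1,\ldots,d$ in turn, (T1) and (T2) show that the even steps of
the lift run along $e_1,\ldots,e_d$ and that the lift ends at $t$. Conversely,
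any edge path of length $2d+1$ from $s$ to $t$ with these even steps projects to
a complete path, because $\tilde S$ is simply connected. The points $z_k$ and
$a_{k+1}$ are vertices of $\tilde\zD_k$, so they are joined by an edge, which is
unique, exactly when they are distinct. This gives the bijection, and the second
claim restates the definition. Finally, the choice $(a_k,z_k)=(L_k,R_k)$ for all
$k$ is allowed, since $R_k$ and $L_{k+1}$ lie on opposite sides of $st$.
\end{proof}

For a function $h$ on the edges of $\tilde T$ and a complete path $\za$, put
\[
h(\za)=\frac{h_{z_0a_1}h_{z_1a_2}\cdots h_{z_da_{d+1}}}
{h_{e_1}\cdots h_{e_d}}.
\]
For $h=x$ this is the monomial $x(\za)$, and Lemma \ref{lem vectors} gives
$\lambda(\za)=m(\za)\,x(\za)$.

\section{Proof of Theorem \ref{thm main}}\label{sect proof}

\subsection{Expansion of a determinant}

We keep the notation of section \ref{sect lift}.

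\begin{lem}\label{lem expand}
We have $\lambda_{st}=\sum_\za\lambda(\za)$, summed over the complete
$(T,\zg)$-paths.
\end{lem}

\begin{proof}
Let $p$ be a vertex of $\tilde\zD_{k-1}$. The points $p,L_k,t,R_k$ are in
clockwise order, possibly with $p=L_k$ or $p=R_k$. So (\ref{eq plucker}) gives
\[
\lambda_{pt}=\sum_{(a_k,z_k)}\frac{\lambda_{pa_k}}{\lambda_{e_k}}\,
\lambda_{z_kt},
\]
where the sum is over the two orderings of $\{L_k,R_k\}$. Apply this with $k=1$
and $p=s$, then with $k=2$ and $p=z_1$, and so on up to $k=d$. The result is
\[
\lambda_{st}=\sum
\frac{\lambda_{z_0a_1}\lambda_{z_1a_2}\cdots\lambda_{z_da_{d+1}}}
{\lambda_{e_1}\cdots\lambda_{e_d}},
\]
summed over all $2^d$ choices of orderings. A term with $z_k=a_{k+1}$ for some
$k$ vanishes. By Lemma \ref{lem lift}, the other terms are the $\lambda(\za)$.
\end{proof}

\begin{lem}\label{lem weights}
For every complete $(T,\zg)$-path $\za$, we have $m(\za)=m(\za^0)\,y(\za)$.
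\end{lem}

\begin{proof}
The three sides of $\tilde\zD_k$ are $z_ka_{k+1}$, the side opposite $z_k$, and
the side opposite $a_{k+1}$. The product of their weights does not depend on
$\za$. Neither do the side of $\tilde\zD_0$ opposite $z_0=s$ and the side of
$\tilde\zD_d$ opposite $a_{d+1}=t$.

For $1\le k\le d$, let $u_k$ and $w_k$ be the vertices of $\tilde\zD_{k-1}$ and
$\tilde\zD_k$, respectively, that are not on $e_k$. The side of
$\tilde\zD_{k-1}$ opposite $a_k$ is $u_kz_k$, and the side of $\tilde\zD_k$
opposite $z_k$ is $a_kw_k$. Hence
\[
m(\za)=c\,\prod_{k=1}^d\frac{1}{m_{u_kz_k}\,m_{a_kw_k}},
\]
with $c\in\PP$ independent of $\za$. The quadrilateral around $e_k$ is
$L_k,w_k,R_k,u_k$ in clockwise order. So changing $(a_k,z_k)$ from $(L_k,R_k)$
to $(R_k,L_k)$ multiplies the $k$-th factor by
\[
\frac{m_{L_kw_k}\,m_{R_ku_k}}{m_{w_kR_k}\,m_{u_kL_k}}=Y_T(e_k)=y_{i_k}.\qedhere
\]
\end{proof}

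Together the two lemmas give $\lambda_{st}=m(\za^0)\sum_\za x(\za)y(\za)$, which
lies in $\FF_+$. So for every lift $pq$ of an arc or boundary arc we may define
\[
m_{pq}=\trop(\lambda_{pq}),\qquad X_{pq}=\lambda_{pq}/m_{pq}.
\]
On an edge $e$ of $\tilde T$ this returns the weight $m_e$ already chosen, and
$X_e=x_e$. In particular $X_e=1$ over boundary arcs. For the lift $st$ of $\zg$,
the factor $m(\za^0)$ cancels and
\begin{equation}\label{eq X}
X_{st}=\frac{\sum_\za x(\za)\,y(\za)}{\bigoplus_\za y(\za)}.
\end{equation}
This formula also holds for $\zg\in T$. The weights, and hence the cross-ratios
$Y_U$, are now defined for every triangulation $U$.

\subsection{Flips}

\begin{prop}\label{prop seeds}
Let $U$ be obtained from $T$ by a sequence of flips, and apply the corresponding
mutations to the initial seed. For every arc $\tau\in U$ and every lift $e$ of
$\tau$, the cluster variable labeled by $\tau$ is $X_e$, and the coefficient
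labeled by $\tau$ is $Y_U(e)$.
\end{prop}

\begin{proof}
For the empty sequence this is Lemma \ref{lem vectors}. Assume the statement for
$U$, and let $U'$ be the flip of $U$ at an arc $\tau$ with coefficient $y$. Each
triangle of $\tilde U$ has at most one side over $\tau$, and $\tilde U'$ is
obtained by flipping all lifts of $\tau$.

Let $pr$ be any lift of $\tau$, with quadrilateral $p,q,r,w$ in clockwise order.
By assumption $y=Y_U(pr)$. Applying $\trop$ to (\ref{eq plucker}), we get
\begin{equation}\label{eq trop}
m_{pr}m_{qw}=m_{pq}m_{rw}\oplus m_{qr}m_{wp}
=(1\oplus y)\,m_{qr}m_{wp}=\frac{1\oplus y}{y}\,m_{pq}m_{rw}.
\end{equation}
Dividing (\ref{eq plucker}) by (\ref{eq trop}) gives
\[
X_{pr}X_{qw}=\frac{y\,X_{pq}X_{rw}+X_{qr}X_{wp}}{1\oplus y}.
\]
By Lemma \ref{lem mutation}(a), the new cluster variable is $X_{qw}$. By
(\ref{eq cross}), we have $Y_{U'}(qw)=y^{-1}$, which is the new coefficient.

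Now let $e$ be an interior edge of $\tilde U$ that does not lie over $\tau$. The
factor that a triangle contributes to $Y_U(e)$ changes only if this triangle has
a side over $\tau$. In that case call the side $pr$, and label its quadrilateral
as above so that the triangle is $pqr$. There are two possibilities.
\begin{itemize}
\item[-] The edge $e=pq$ follows $pr$. Its new triangle is $pqw$, and the factor
$m_{qr}/m_{pr}$ becomes $m_{qw}/m_{wp}$. By (\ref{eq trop}), it is multiplied by
$1\oplus y$.
\item[-] The edge $e=qr$ precedes $pr$. Its new triangle is $qrw$, and the
factor $m_{pr}/m_{pq}$ becomes $m_{rw}/m_{qw}$. By (\ref{eq trop}), it is
multiplied by $y/(1\oplus y)$.
\end{itemize}
The two triangles at $e$ lie over the two triangles at the image of $e$. So, by
Lemma \ref{lem mutation}(b), $Y_{U'}(e)$ is the mutated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
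Choose a sequence of flips from $T$ to a triangulation containing $\zg$. By
Proposition \ref{prop seeds}, $x_\zg$ is given by (\ref{eq X}). With principal
coefficients, every $y(\za)$ is a monomial in $y_1,\ldots,y_n$ with non-negative
exponents, and $y(\za^0)=1$. Hence the denominator $\bigoplus_\za y(\za)$ equals
$1$.
\end{proof}

\section{Arbitrary coefficients}\label{sect arbitrary}

Only the last two sentences of the proof used principal coefficients. We have
therefore also obtained the following formula, which is deduced in \cite{S2}
from Theorem \ref{thm main} and the separation formula of \cite{FZ4}.

\begin{thm}\label{thm arbitrary}
Let $T$ be a triangulation of an unpunctured surface, and let the seed
$(\mathbf{x},\mathbf{y},B_T)$ have coefficients in any semifield $\PP$. Then for
every arc $\zg$,
\[
x_\zg=\frac{\sum_\za x(\za)\,y(\za)}{\bigoplus_\za y(\za)},
\]
where $\za$ runs over the complete $(T,\zg)$-paths.
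\end{thm}

\begin{cor}
In a cluster algebra arising from an unpunctured surface, every cluster variable
is a Laurent polynomial in every cluster, and the coefficients of this
polynomial are non-negative integer combinations of elements of $\PP$.
\end{cor}

\begin{proof}
Every seed is attached to a triangulation and may be taken as the initial seed.
The denominator in Theorem \ref{thm arbitrary} is an element of the group $\PP$.
\end{proof}

\end{document}
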